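\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tv}{{\rm TV}}
\newcommand{\si}{\sigma}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sP}{\mathsf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
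\DeclareMathOperator{\Cov}{Cov}

\title[Cutoff in nonlinear recombinations with interactions]{Cutoff phenomenon in nonlinear recombinations\\ with Ising interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear block dynamics of Caputo and Sinclair, a quadratic evolution of probability measures on the Boolean cube whose equilibria are Ising measures. For every interaction matrix whose absolute row sums are below a universal constant, and all nondegenerate marginals, we prove total variation cutoff with a window of order one. It occurs at $\log_2 n$ in discrete time and at $2\log n$ in continuous time. This extends the theorem of Caputo, Labb\'e and Lacoin from product equilibria to interacting ones, and confirms their conjecture for this dynamics. We also find the cutoff profile from every initial state with such marginals. The proof uses a contraction of cumulants to show that, given its ancestors, the system is close to an Ising measure with a random field well before the cutoff time.
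\end{abstract}

\maketitle

\section{Introduction}

The law of a finite Markov chain evolves by iteration of a linear map. For many chains in high dimension, its distance to equilibrium falls from nearly one to nearly zero in a time window that is negligible compared with the mixing time. This is the cutoff phenomenon \cite{Dia}. It is often stable under weak interactions: for Glauber dynamics on graphs of bounded degree, it persists from independent spins to the Ising model at high temperature \cite{LS}.

\medskip

Much less is known when the iterated map is nonlinear. The best understood example is uniform recombination, in which two independent strings of $n$ bits exchange their entries on a uniformly random set. Its equilibria are product measures. Bounds of order $\log n$ on its convergence time were given in \cite{RRS,CP}, and Caputo, Labb\'e and Lacoin \cite{CLL} proved cutoff in both discrete and continuous time. Kim and Seo \cite{KS} extended the discrete time result to finite alphabets and inhomogeneous marginals. A preprint of Zhao \cite[Section 4.10]{Zhao} treats the profile for general initial couplings and the worst case distance, and shows that cutoff can fail when the exchanged set is not uniform.\footnote{We have seen only excerpts of that section, whose title also mentions spin exchange. We claim no novelty for the noninteracting case of any statement below.}

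\medskip

All these results concern product equilibria. Caputo and Sinclair \cite{CS} introduced interacting versions of recombination that converge to Ising measures, and determined the order of their convergence time at high temperature; see \cite{CM,ACCMS} for related exchange dynamics. It was conjectured in \cite[Section 1.3]{CLL} that cutoff persists in this setting. We prove the conjecture for the nonlinear block dynamics of \cite{CS}, which is the version that reduces to uniform recombination when the interaction vanishes. We know of no earlier cutoff theorem for it with nonzero interaction.

\subsection{Discrete time dynamics}

Let $\Omega=\{-1,1\}^n$ and $[n]=\{1,\dots,n\}$. We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and sup norms of vectors, and $\|B\|=\max_i\sum_j|B_{ij}|$ for matrices. Fix a real symmetric matrix $J$ with zero diagonal. The Ising measure with field $h\in\mathbb R^n$ is
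\[
\pi^h(\si)\propto\exp\big(\tfrac12\langle\si,J\si\rangle+\langle h,\si\rangle\big).
\]
The map sending $h$ to the mean of $\pi^h$ is a diffeomorphism onto $(-1,1)^n$, whose differential is the covariance matrix. We let $\pi_m$ be the Ising measure with mean $m$, $h(m)$ its field and $\Sigma_m$ its covariance matrix.

The collision product $\mu\circ\nu$ of two probability measures on $\Omega$ is defined as follows. Sample $\si\sim\mu$ and $\si'\sim\nu$ independently, and choose $A\subset[n]$ with probability proportional to
\begin{equation}\label{rule}
\pi^h(\si_A\si'_{A^c})\,\pi^h(\si'_A\si_{A^c}).
\end{equation}
Then $\mu\circ\nu$ is the law of $\si_A\si'_{A^c}$. The law of $A$ does not depend on $h$, and it is uniform when $J=0$. The dynamics is
\[
T_0(\mu)=\mu,\qquad T_{t+1}(\mu)=T_t(\mu)\circ T_t(\mu).
\]
Let $\cP_m$ be the set of probability measures on $\Omega$ with mean $m\in(-1,1)^n$. By \cite[Theorem 1.1]{CS},
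\begin{equation}\label{conv}
T_t(\mu)\longrightarrow\pi_m\quad\text{as }t\to\infty,\qquad\mu\in\cP_m .
\end{equation}
We study the worst case distance
\[
D_n(t)=\max_{\mu\in\cP_m}\|T_t(\mu)-\pi_m\|_\tv .
\]
For $J=0$ and $m=0$, the main theorem of \cite{CLL} states that $1-2e^{-cs}\le D_n(t)\le s$, where $s=n2^{-t}$. For small $\|J\|$, \cite[Theorem 1.3]{CS} gives $D_n(t)\le Cn^2e^{-ct}$. Our standing assumption is
\begin{equation}\label{H}\tag{H}
\|J\|\le\delta,\qquad |m|_\infty\le1-\eta .
\end{equation}
There is no condition on the signs of the couplings or on the degrees of the interaction graph.

\begin{theorem}\label{th:discrete}
There is a universal $\delta>0$ with the following property. For every $\eta\in(0,1]$ there are $C,c>0$ such that, under \eqref{H}, for all integers $n\ge1$ and $t\ge0$, with $s=n2^{-t}$,
\begin{gather}
D_n(t)\le C\big(s+n^{-1/12}\sqrt s\,\big),\label{ub}\\
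D_n(t)\ge1-Ce^{-cs}.\label{lb}
\end{gather}
Consequently, along any sequence of models satisfying \eqref{H},
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}D_n(\lfloor\log_2n+\lambda\rfloor)=0,\qquad
\lim_{\lambda\to-\infty}\liminf_{n\to\infty}D_n(\lfloor\log_2n+\lambda\rfloor)=1 .
\]
\end{theorem}

The same $\delta$ is used in all the statements below. Some correction to the term $s$ in \eqref{ub} is necessary when $J\ne0$, see Remark \ref{rem:two}.

Thus the interaction moves the mixing time by at most a bounded number of steps. Its effect is visible inside the window. For $\mu\in\cP_m$ with covariance matrix $\Cov(\mu)$, and for any positive semidefinite matrix $A$, set
\[
A_\mu=\tfrac1n\,\Sigma_m^{-1/2}\Cov(\mu)\,\Sigma_m^{-1/2},\qquad
\Psi(A)=\|\cN(0,I+A)-\cN(0,I)\|_\tv .
\]

\begin{theorem}\label{th:profile}
Fix $\eta\in(0,1]$ and $s_0>0$. As $n\to\infty$,
\[
\|T_t(\mu)-\pi_m\|_\tv=\Psi(sA_\mu)+o(1),
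\]
uniformly over $J,m$ satisfying \eqref{H}, over $\mu\in\cP_m$, and over $t$ with $s=n2^{-t}\le s_0$.
\end{theorem}

For example, let $\mu$ be the monochromatic state, which gives mass $1/2$ to each constant configuration, and let $J$ be invariant under a transitive group. Then $A_\mu$ has the single nonzero eigenvalue $1/\chi$, where $\chi=\sum_j\Sigma_0(1,j)$ is the susceptibility. The profile is $\|\cN(0,1+s/\chi)-\cN(0,1)\|_\tv$, and $J=0$ gives \cite[Theorem 1.2]{CLL}.

On lattices one can also maximize over the initial state. Define
\[
\Phi(s)=\sup\{\Psi(A):\ \tr A=s\},\qquad
\kappa(J)=\tfrac1n\max_{\si\in\Omega}\,\langle\si,\Sigma_0^{-1}\si\rangle,
\]
where the supremum runs over positive semidefinite matrices of all sizes.

\begin{corollary}\label{cor:worst}
Let $m=0$ and $\|J\|\le\delta$. Suppose that $J_{ij}=0$ for $|i-j|>b_n$, where $1\le b_n=o(n)$. If $s=n2^{-t}$ stays bounded, then $D_n(t)=\Phi(\kappa(J)s)+o(1)$.
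\end{corollary}

With a suitable labelling of the sites, this covers finite range interactions on boxes and tori of $\mathbb Z^d$. Averaging over $\si\sim\pi_0$ shows that $\kappa(J)\ge1$. The interaction therefore delays the worst case profile by $\log_2\kappa(J)$ and does not change its shape.

\subsection{Continuous time dynamics}

Let $S_t(\mu)$ be the solution of
\begin{equation}\label{cteq}
\frac{d}{dt}S_t(\mu)=S_t(\mu)\circ S_t(\mu)-S_t(\mu),\qquad S_0(\mu)=\mu,
\end{equation}
and set $d_n(t)=\max_{\mu\in\cP_m}\|S_t(\mu)-\pi_m\|_\tv$.

\begin{theorem}\label{th:continuous}
For every $\eta\in(0,1]$ there are $C,c>0$ such that, under \eqref{H}, for all $n\ge1$ and $t>0$, with $r=ne^{-t/2}$,
\begin{gather}
d_n(t)\le C\big(r+n^{-1/12}\sqrt r\,\big),\label{ubct}\\
d_n(t)\ge1-Ce^{-c\sqrt r}.\label{lbct}
\end{gather}
In particular, there is cutoff at time $2\log n$ with a window of order one.
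\end{theorem}

The profile involves the positive random variable $W$ of mean one that appears in \cite{CLL}. We recall it in Section \ref{sec:ct}. Its law depends on neither $J$ nor $m$.

\begin{theorem}\label{th:profilect}
Fix $\eta\in(0,1]$ and $r_0>0$. As $n\to\infty$,
\[
\|S_t(\mu)-\pi_m\|_\tv=\big\|\bE\big[\cN(0,I+rWA_\mu)\big]-\cN(0,I)\big\|_\tv+o(1),
\]
uniformly over $J,m$ satisfying \eqref{H}, over $\mu\in\cP_m$, and over $t$ with $r=ne^{-t/2}\le r_0$.
\end{theorem}

\subsection{Ideas of proof, comments, and open problems}

As in \cite{CLL}, we condition on the configurations $\xi$ of the $2^t$ ancestors. The mean of the resulting quenched measure is their empirical average $q^\xi$, whatever the interaction. When $J=0$ the quenched measure is a product, and the arguments of \cite{CLL,KS} start from this fact. When $J\neq0$ it is in general neither a product nor an Ising measure. Our main step is the local equilibrium estimate
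\begin{equation}\label{locintro}
\big\|T_t(\mu)-\bbE[\pi_{q^\xi}]\big\|_\tv\le C\sqrt n\,\log(2n)\,(2/3)^t .
\end{equation}
The right side is already small at time $0.86\log_2n$. After that time the only obstacle to mixing is the fluctuation of the conserved quantity $q^\xi$, whose law does not depend on $J$. This explains why the cutoff location does not depend on $J$ either.

To prove \eqref{locintro} we describe a measure by its mean and its joint cumulants. Uniform recombination is linear in these coordinates; such linearizations are classical in genetics \cite{Ben}. We show that a weak interaction adds a small holomorphic perturbation, uniformly in $n$. Cauchy's estimate then gives a contraction. The symmetry between the parents shows that the collision of two equilibria misses equilibrium only at \emph{second} order in the difference of their means. This is what makes local equilibrium set in faster than the fluctuations decay.

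The description of a collision by an Ising model on the disagreement set comes from \cite{CS}, and the polymer estimates we use are standard \cite{GK,KP}. The cancellation of the linear term in the upper bound and the block construction in the lower bound are adapted from \cite{CLL}, with comonotone blocks as in \cite{KS}. The profile is obtained from local asymptotic normality \cite{LeCam} and Lindeberg's replacement method.

We have not optimized $\delta$, and it may be smaller than the constant in \cite{CS}. We do not know how far into the high temperature phase the location $\log_2n$ persists. Cutoff for the single site exchange dynamics of \cite{CS} is not addressed here.

\section{Discrete time}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $\eta$. Reversing the spin at a site changes the sign of a row and a column of $J$ and preserves all our statements. We may therefore assume that $0\le m_i\le1-\eta$ for all $i$. The estimates of this section are proved for arbitrary trees, so that they also apply in continuous time.

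\subsection{Graphical construction and cumulants}

Let $Q(\cdot\,|\,\si,\si')=\delta_\si\circ\delta_{\si'}$ and $D=\{i:\si_i\ne\si_i'\}$. The two configurations in \eqref{rule} are opposite on $D$ and equal to $\si$ elsewhere. Hence the couplings between $D$ and $D^c$ cancel. With $\beta_v(\pm1)=(1\pm v)/2$, we get
\begin{equation}\label{kernel}
Q(\tau\,|\,\si,\si')=\frac1{Z(D)}\exp\Big(2\sum_{\{i,j\}\subset D}J_{ij}\tau_i\tau_j\Big)\prod_{i=1}^n\beta_{(\si_i+\si_i')/2}(\tau_i),
\end{equation}
where $Z(D)$ is the average of the exponential over uniform $\tau$. This kernel is symmetric in $\si,\si'$. It is invariant under $\tau_D\mapsto-\tau_D$, so its mean is $(\si+\si')/2$. Thus $\circ$ is commutative and averages the means. We extend it bilinearly to complex measures.

Let $\gamma$ be a finite rooted tree in which each vertex $u$ is a leaf or has two children $u0,u1$. Write $\emptyset$ for the root, $|u|$ for the depth of $u$, $L(\gamma)$ for the set of leaves, and
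\[
V_\lambda(\gamma)=\sum_{x\in L(\gamma)}\lambda^{-|x|}.
\]
Put $\mu\in\cP_m$ at every leaf, and at each other vertex put the collision product of the measures at its children. Call $\mu_\gamma$ the measure at the root. For the complete tree of depth $t$ we have $\mu_\gamma=T_t(\mu)$ and $V_\lambda=(2/\lambda)^t$.

Now let $(\xi(x))_{x\in L(\gamma)}$ be independent with law $\mu$ under $\bbP$. Repeat the construction with $\delta_{\xi(x)}$ at the leaf $x$, and call $\mu^\xi_u$ the measure at $u$. Its mean is
\[
q_u=\sum_{x\in L(\gamma),\ x\succeq u}2^{|u|-|x|}\xi(x),
\]
where $x\succeq u$ means that $x$ lies in the subtree rooted at $u$. We write $\mu^\xi=\mu^\xi_\emptyset$ and $q^\xi=q_\emptyset$. By bilinearity, $\mu_\gamma=\bbE[\mu^\xi]$.

\subsubsection*{Cumulant coordinates}
For $q\in\mathbb C^n$ and complex numbers $a=(a(S))_{S\subset[n],\,|S|\ge2}$, define
\begin{equation}\label{coord}
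\sP[q,a](\si)=\sum_{\cF}\prod_{S\in\cF}a(S)\prod_{i\in\cup\cF}\frac{\si_i}2\prod_{i\notin\cup\cF}\beta_{q_i}(\si_i).
\end{equation}
Here $\cF$ runs over the families, possibly empty, of pairwise disjoint sets of size at least two. Let $\mathbb A=\mathbb C[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$ and $z_S=\prod_{i\in S}z_i$. Summing site by site gives, in $\mathbb A$,
\begin{equation}\label{gen}
\sum_\si\sP[q,a](\si)\prod_{i}\big(1+z_i(\si_i-q_i)\big)=\sum_\cF\prod_{S\in\cF}a(S)z_S=\exp\Big(\sum_Sa(S)z_S\Big).
\end{equation}
The coefficients on the left are the centered moments, and the logarithm in $\mathbb A$ is a finite series. Hence every complex measure of total mass one equals $\sP[q,a]$ for a unique pair $(q,a)$, which depends polynomially on the measure. The vector $q$ is its mean, and $a(S)$ is the joint cumulant of $(\si_i)_{i\in S}$. Product measures, including Dirac masses, have $a=0$. We can therefore write
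\[
\sP[q,a]\circ\sP[q',a']=\sP\big[\tfrac12(q+q'),\,\cC(q,a;q',a')\big],
\]
where $\cC$ is polynomial and symmetric in the two parents.

Fix $\ell=11/10$ and $\rho=1/100$. For $w\in(0,1]^n$ define the norms
\[
\|a\|_w=\max_i\sum_{S\ni i}|a(S)|\prod_{j\in S}w_j^{-1},\qquad |q|_w=\max_j|q_j|/w_j,
\]
and the convex sets
\[
\cU_w=\{q\in[-1,1]^n:1-q_j\le8w_j\ \forall j\},\qquad
\widetilde\cU_w=\{q\in\mathbb C^n:|1-q_j|\le9w_j\ \forall j\}.
\]
For $w=\one=(1,\dots,1)$ we have $\cU_\one=[-1,1]^n$. Other weights are used to make $\delta$ independent of $\eta$. The following estimate is proved in Appendix \ref{app:proof}.

\begin{proposition}\label{prop:collision}
Define $\cR=\cR(q,a;q',a')$ by
\[
\cC(q,a;q',a')(S)=2^{-|S|}\big(a(S)+a'(S)\big)+\cR(S).
\]
There is a universal $C_0\ge1$ such that, if $\|J\|\le1/C_0$, then
\[
\|\cR\|_{w/\ell}\le C_0\|J\|
\]
for all $w\in(0,1]^n$, all $q,q'\in\widetilde\cU_w$, and all $a,a'$ with $\|a\|_w,\|a'\|_w\le2\rho$.
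\end{proposition}

We fix $\delta=\rho/(50C_0)$ from now on. The map $a\mapsto(2^{-|S|}a(S))_S$ has norm at most $\ell^2/4<0.31$ from $\|\cdot\|_w$ to $\|\cdot\|_{w/\ell}$. By Cauchy's estimate, $\cR$ is $\frac1{50}$-Lipschitz in each of $a,a'$ on the ball of radius $\rho$, for the same norms. Hence, for $q,q'\in\widetilde\cU_w$ and $a,a',b,b'$ of $\|\cdot\|_w$-norm at most $\rho$,
\begin{gather}
\|\cC(q,a;q',a')\|_{w/\ell}\le\rho,\label{ball}\\
\|\cC(q,a;q',a')-\cC(q,b;q',b')\|_{w/\ell}\le\tfrac13\big(\|a-b\|_w+\|a'-b'\|_w\big).\label{contract}
\end{gather}
Note that $\|\cdot\|_w\le\|\cdot\|_{w/\ell}$.

\begin{lemma}\label{lem:equil}
The map $q\mapsto\pi_q$ extends continuously to $[-1,1]^n$. Write $\pi_q=\sP[q,a_*(q)]$. For all $w\in(0,1]^n$ and $q,q'\in\cU_w$,
\begin{gather}
\|a_*(q)\|_w\le\rho,\qquad\|a_*(q)-a_*(q')\|_w\le|q-q'|_w,\label{lip}\\
\big\|\cC(q,a_*(q);q',a_*(q'))-a_*\big(\tfrac12(q+q')\big)\big\|_{w/\ell}\le|q-q'|_w^2.\label{second}
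\end{gather}
\end{lemma}

\begin{proof}
For $q\in\widetilde\cU_w$, the map $a\mapsto\cC(q,a;q,a)$ is a $\frac23$-contraction of the ball $\{\|a\|_w\le\rho\}$. Its iterates from $a=0$ are polynomials in $q$ that do not depend on $w$. They converge uniformly on $\widetilde\cU_w$ to a fixed point $a_*(q)$, which is therefore continuous, and holomorphic in the interior. For $q\in(-1,1)^n$ the iterates are the cumulants of $T_t(\sP[q,0])$, so \eqref{conv} gives $\sP[q,a_*(q)]=\pi_q$. Taking $w=\one$ yields the extension. The set $\widetilde\cU_w$ contains the unit $|\cdot|_w$-ball around each point of $\cU_w$, so Cauchy's estimate gives \eqref{lip}.

For \eqref{second}, assume $q\neq q'$ and put $\bar q=(q+q')/2$ and $v=(q-q')/2$. The function
\[
g(z)=\cC\big(\bar q+zv,a_*(\bar q+zv);\,\bar q-zv,a_*(\bar q-zv)\big)-a_*(\bar q)
\]
is holomorphic for $|z|<1/|v|_w$. There $\|g\|_{w/\ell}\le2\rho$, by \eqref{ball} applied to both terms. Since $g$ is even and $g(0)=0$, it vanishes to second order at $0$. If $|v|_w<1$, the Schwarz lemma gives $\|g(1)\|_{w/\ell}\le2\rho|v|_w^2$. If $|v|_w\ge1$, the same bound follows directly from \eqref{ball}.
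\end{proof}

We shall also need a concentration bound.

\begin{lemma}\label{lem:subg}
Let $\nu$ be a quenched measure $\mu^\xi$ or an equilibrium $\pi_q$, and let $q$ be its mean. For real $\theta$ with $|\theta|_\infty\le1/2$,
\[
\nu\big(e^{\langle\theta,\si-q\rangle}\big)\le e^{|\theta|^2}.
\]
Consequently $\nu(\langle\theta,\si-q\rangle^4)\le C|\theta|^4$ for every $\theta\in\mathbb R^n$.
\end{lemma}

\begin{proof}
We have $\nu=\sP[q,a]$ with $\|a\|_\one\le\rho$. For $\pi_q$ this is \eqref{lip}, and for $\mu^\xi$ it follows from \eqref{ball} by induction from the leaves. By \eqref{coord},
\[
\nu(e^{\langle\theta,\si\rangle})=\prod_i(\cosh\theta_i+q_i\sinh\theta_i)\sum_\cF\prod_{S\in\cF}\Big(a(S)\prod_{i\in S}y_i\Big),\qquad y_i=\frac{\sinh\theta_i}{\cosh\theta_i+q_i\sinh\theta_i}.
\]
The first product is at most $e^{\langle\theta,q\rangle+|\theta|^2/2}$ by Hoeffding's lemma. Since $|y_i|\le2|\theta_i|\le1$, we have $\prod_{i\in S}|y_i|\le\frac12\sum_{i\in S}y_i^2$ for $|S|\ge2$. The sum over $\cF$ is thus at most $\exp(\frac\rho2\sum_iy_i^2)\le e^{2\rho|\theta|^2}$. For the last claim, apply the first one to $\pm\theta/(2|\theta|)$.
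\end{proof}

\subsection{Local equilibrium}

Set
\[
K=\{q\in\mathbb R^n:|q-m|_\infty\le\eta/2\},\qquad w^{(k)}_j=\min\big\{1,\ \ell^k(1-m_j)/4\big\},\quad k\ge0 .
\]
For $q\in K$ and all $j$,
\begin{equation}\label{box}
1-|q_j|\ge2w_j^{(0)}\ge\eta/2,\qquad 1-q_j\le6w_j^{(0)}.
\end{equation}
In particular $K\subset\cU_{w^{(k)}}$ for every $k$. We first pass from cumulants to total variation.

\begin{lemma}\label{lem:tv}
Let $q\in K$ and $w=w^{(0)}$. If $\sP[q,a]$ and $\sP[q,b]$ are probability measures with $\|a\|_w,\|b\|_w\le\rho$, then
\[
\|\sP[q,a]-\sP[q,b]\|_\tv\le3\sqrt n\,\|a-b\|_w .
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:polymer}, with the real weights
\[
\zeta_{a,\si}(S)=a(S)\prod_{j\in S}\frac{\si_j}{1+q_j\si_j},\qquad |S|\ge2,
\]
and weight zero for singletons. These are linear in $a$, and $[\zeta_{a,\si}]\le\|a\|_w$ by \eqref{box}. By \eqref{coord}, the marginal of $\sP[q,a]$ on $[i]$ is $\cZ_{[i]}(\zeta_{a,\si})\prod_{j\le i}\beta_{q_j}(\si_j)$. The conditional probability of $\si_i$ given $\si_1,\dots,\si_{i-1}$ is therefore $\beta_{q_i}(\si_i)\exp F_{[i],i}(\zeta_{a,\si})$.

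By Lemma \ref{lem:polymer}, the logarithms of the conditional probabilities for $a$ and $b$ differ by at most $3\|a-b\|_w\le6\rho$. Their ratio is thus within $4\|a-b\|_w$ of one. Bounding relative entropy by the $\chi^2$ divergence, each conditional relative entropy is at most $16\|a-b\|_w^2$. The chain rule and Pinsker's inequality conclude the proof.
\end{proof}

For the complete tree, the next result gives \eqref{locintro}.

\begin{proposition}\label{prop:local}
For every tree $\gamma$ and every $\mu\in\cP_m$,
\[
\big\|\mu_\gamma-\bbE[\pi_{q^\xi}]\big\|_\tv\le\bbE\,\|\mu^\xi-\pi_{q^\xi}\|_\tv\le C\sqrt n\,\log(2n)\,V_3(\gamma).
\]
\end{proposition}

\begin{proof}
The first inequality is convexity. Let $\Theta=\sum_{u\in\gamma}3^{-|u|}|q_u-m|_\infty^2$. We claim that, for every $\xi$,
\begin{equation}\label{pathwise}
\|\mu^\xi-\pi_{q^\xi}\|_\tv\le C\sqrt n\,\big(V_3(\gamma)+\Theta\big).
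\end{equation}
Let $k_0$ be the least integer with $\ell^{k_0}\eta\ge4$, so that $w^{(k)}=\one$ for $k\ge k_0$. If $q_u\notin K$ for some $u$ with $|u|\le k_0$, then $\Theta\ge3^{-k_0}\eta^2/4$ and \eqref{pathwise} is trivial.

Otherwise $q_u\in\cU_{w^{(|u|)}}$ for all $u\in\gamma$. Write $\mu_u^\xi=\sP[q_u,a_u]$. We have $a_x=0$ at the leaves, and $w^{(k+1)}/\ell\le w^{(k)}$. Induction with \eqref{ball} then shows that $\|a_u\|_{w^{(|u|)}}\le\rho$ for all $u$. Put
\[
\epsilon_u=\|a_u-a_*(q_u)\|_{w^{(|u|)}}.
\]
At a leaf, $\epsilon_x\le\rho$. At any other vertex, \eqref{contract} and \eqref{second} with $w=w^{(|u|+1)}$ give
\[
\epsilon_u\le\tfrac13(\epsilon_{u0}+\epsilon_{u1})+(4/\eta)^2\,|q_{u0}-q_{u1}|_\infty^2 .
\]
Iterating, $\epsilon_\emptyset\le V_3(\gamma)+C\Theta$. Since $q^\xi\in K$, Lemma \ref{lem:tv} yields \eqref{pathwise}.

By Hoeffding's inequality and a union bound over the sites,
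\begin{equation}\label{hoeff}
\bbE\,|q_u-m|_\infty^2\le C\log(2n)\sum_{x\in L(\gamma),\ x\succeq u}4^{|u|-|x|}.
\end{equation}
Hence
\[
\bbE\,\Theta\le C\log(2n)\sum_{x\in L(\gamma)}4^{-|x|}\sum_{k=0}^{|x|}(4/3)^k\le4C\log(2n)\,V_3(\gamma).\qedhere
\]
\end{proof}

\subsection{Upper bound for discrete time}

It remains to study the mixture $\bbE[\pi_{q^\xi}]$. The matrix $\Sigma_q$ has diagonal entries $1-q_i^2$ and off-diagonal entries $a_*(q)(\{i,j\})$. Thus \eqref{lip} with $w=\one$ gives
\begin{equation}\label{sigma}
\|\Sigma_q\|\le2,\qquad\|\Sigma_q-\Sigma_{q'}\|\le3|q-q'|_\infty,\qquad q,q'\in(-1,1)^n.
\end{equation}
For $q\in K$, the $i$-th diagonal entry is at least $2w_i^{(0)}$ by \eqref{box}. The other entries of that row have absolute sum at most $\rho w_i^{(0)}$, by \eqref{lip} with $w=w^{(0)}$. By diagonal dominance,
\begin{equation}\label{sigmainv}
\|\Sigma_q^{-1}\|\le4/\eta,\qquad q\in K .
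\end{equation}
For symmetric matrices, $\|\cdot\|$ dominates the Euclidean operator norm. In particular $\tr A_\mu\le4/\eta$.

\begin{lemma}\label{lem:mixture}
For every tree $\gamma$ and every $\mu\in\cP_m$, we have $\|\bbE[\pi_{q^\xi}]-\pi_m\|_\tv\le CnV_4(\gamma)$.
\end{lemma}

\begin{proof}
Let $m+\Delta\in K$ and $p_u=\pi_{m+u\Delta}$ for $u\in[0,1]$. Differentiating in $u$,
\[
\dot p_u=X_up_u,\qquad\ddot p_u=(X_u^2+\dot X_u)p_u,\qquad X_u(\si)=\langle\Sigma_{m+u\Delta}^{-1}\Delta,\ \si-m-u\Delta\rangle .
\]
If $g$ is an affine function of $\si$, then $p_u(g)$ is affine in $u$. Hence $X_u^2+\dot X_u$ is orthogonal in $L^2(p_u)$ to all affine functions, and in particular to $\dot X_u$. Its $L^2(p_u)$ norm is therefore at most that of $X_u^2$, which is at most $C|\Delta|^2$ by Lemma \ref{lem:subg} and \eqref{sigmainv}. Taylor's formula gives
\[
\sum_\si\big|\pi_{m+\Delta}(\si)-(1+X_0(\si))\pi_m(\si)\big|\le C|\Delta|^2 .
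\]
This bound extends to $m+\Delta\in[-1,1]^n\setminus K$, because there $|\Delta|\ge\eta/2$ and the left side is at most $2+C|\Delta|$. Now take $\Delta=q^\xi-m$ and average. The term $X_0$ is linear in $\Delta$, so it has mean zero, and $\bbE|\Delta|^2\le nV_4(\gamma)$.
\end{proof}

\begin{proof}[Proof of \eqref{ub}]
We may assume $s\le1$. Let $\vartheta=\log_2(3/2)$, which exceeds $7/12$ since $3^{12}>2^{19}$. For the complete tree, $nV_4=s$ and
\begin{equation}\label{error}
\sqrt n\,\log(2n)\,V_3=s^\vartheta n^{1/2-\vartheta}\log(2n)\le Cs^\vartheta n^{-1/12}.
\end{equation}
Proposition \ref{prop:local} and Lemma \ref{lem:mixture} give the result.
\end{proof}

\begin{remark}\label{rem:two}
The bound $D_n(t)\le Cs$ is false with interactions. For $n=2$ and $m=0$, \eqref{kernel} shows that the correlation $c_t=T_t(\mu)(\si_1\si_2)$ satisfies
\[
c_{t+1}=\tfrac12c_t+\tfrac14(1+c_t^2)\tanh(2J_{12}).
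\]
This map is strictly increasing. If $J_{12}\ne0$, its derivative at the fixed point $\tanh J_{12}$ exceeds $1/2$, so $2^tD_2(t)$ is unbounded.
\end{remark}

\subsection{Explicit profile for arbitrary initial states}

Here we allow the tree to be random, and write $\bE$ for the expectation over it.

\begin{proposition}\label{prop:gauss}
For each $n$, let $J,m$ satisfy \eqref{H} with a fixed $\eta$, let $\mu\in\cP_m$, and let $\gamma$ be a random tree. Suppose that $n\bE[V_4(\gamma)]$ is bounded and that $n^{3/2}V_8(\gamma)\to0$ in probability. Then
\[
\big\|\bE\bbE[\pi_{q^\xi}]-\pi_m\big\|_\tv=\big\|\bE\big[\cN(0,I+nV_4(\gamma)A_\mu)\big]-\cN(0,I)\big\|_\tv+o(1).
\]
\end{proposition}

\begin{proof}
In this proof $E$ and $P$ refer to all the randomness, and $C$ may also depend on $\sup_n n\bE[V_4]$. Write
\[
\Sigma=\Sigma_m,\qquad\nu_y=\pi_{m+\Sigma^{1/2}y},\qquad g_y=\cN(y,I),\qquad Y=\Sigma^{-1/2}(q^\xi-m).
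\]
Given $\gamma$, the vector $Y$ is centered with covariance $nV_4(\gamma)A_\mu$. Let $G$ be, given $\gamma$, a centered Gaussian vector with the same covariance. We must compare $\|E\nu_Y-\nu_0\|_\tv$ with $\|Eg_G-g_0\|_\tv$. We do so by expressing both through Gram matrices of fixed size. For $M>0$ set
\[
B_M=\{y:\ |y|\le M,\ |\Sigma^{1/2}y|_\infty\le n^{-1/4}\}.
\]
Since $E|Y|^2=E|G|^2\le C$, Markov's inequality and \eqref{hoeff} give
\begin{equation}\label{tight}
P(Y\notin B_M)\le CM^{-2}+o(1),\qquad P(|G|>M)\le CM^{-2}.
\end{equation}

\emph{Step 1: finite mixtures.} For a positive semidefinite $k\times k$ matrix $\Gamma$, let
\[
H_k(\Gamma)=E\Big[\Big(1-\frac1k\sum_{j=1}^ke^{N_j-\Gamma_{jj}/2}\Big)_+\Big],\qquad N\sim\cN(0,\Gamma).
\]
This function is bounded and continuous. If $\Gamma(y)$ is the Gram matrix of $y^1,\dots,y^k$, then $\|\frac1k\sum_jg_{y^j}-g_0\|_\tv=H_k(\Gamma(y))$. We claim that for fixed $k$ and $M$, uniformly over $y^1,\dots,y^k\in B_M$,
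\begin{equation}\label{lan}
\Big\|\frac1k\sum_j\nu_{y^j}-\nu_0\Big\|_\tv=H_k(\Gamma(y))+o(1),\qquad\nu_0\big((\nu_{y^1}/\nu_0)^2\big)\le e^{M^2}+o(1).
\end{equation}

Let $\psi(\theta)=\log\pi_m(e^{\langle\theta,\si-m\rangle})$. Its Hessian at $\theta$ is $\Sigma_q$, where $q$ is the mean of $\pi^{h(m)+\theta}$. The first bound in \eqref{sigma} gives $|q-m|_\infty\le2|\theta|_\infty$, and the second then gives
\[
\big|\psi(\theta)-\tfrac12\langle\theta,\Sigma\theta\rangle\big|\le3|\theta|_\infty|\theta|^2 .
\]
For $y\in B_M$ and large $n$, the vector $\Delta=\Sigma^{1/2}y$ satisfies $m+\Delta\in K$. Moreover
\[
\frac{\nu_y}{\nu_0}=e^{\langle\theta_y,\si-m\rangle-\psi(\theta_y)},\qquad\theta_y=h(m+\Delta)-h(m)=\int_0^1\Sigma^{-1}_{m+u\Delta}\Delta\,du .
\]
By \eqref{sigma} and \eqref{sigmainv}, $|\theta_y|_\infty\le Cn^{-1/4}$ and $|\theta_y-\Sigma^{-1/2}y|\le CMn^{-1/4}$. Hence, for fixed real $c_1,\dots,c_k$,
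\[
\psi\Big(\sum_jc_j\theta_{y^j}\Big)=\frac12\Big|\sum_jc_jy^j\Big|^2+o(1).
\]
This proves the second claim in \eqref{lan}. It also shows, by convergence of Laplace transforms, that the law of $(\langle\theta_{y^j},\si-m\rangle)_{j\le k}$ under $\nu_0$ tends to $\cN(0,\Gamma)$ along any subsequence on which $\Gamma(y)\to\Gamma$. The distance in \eqref{lan} equals $\nu_0[(1-\frac1k\sum_j\nu_{y^j}/\nu_0)_+]$, so the first claim follows by compactness.

\emph{Step 2: sampling the mixture.} Let $Y^1,\dots,Y^k$ be independent copies of $Y$, each with its own tree, and define $G^1,\dots,G^k$ likewise. Denote their Gram matrices by $\Gamma(Y)$ and $\Gamma(G)$. Split $\nu_Y$ according to whether $Y\in B_M$. A variance bound in $L^2(\nu_0)$ for the first part, together with \eqref{tight} for the second, gives
\[
E\,\Big\|\frac1k\sum_j\nu_{Y^j}-E\nu_Y\Big\|_\tv\le\frac{e^{M^2/2}}{\sqrt k}+\frac C{M^2}+o(1).
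\]
The same bound holds for $g_G$, using the event $|G|\le M$. Optimize over $M$, and apply \eqref{lan} and \eqref{tight} with arbitrarily large $M$. We obtain numbers $\varepsilon_k\to0$ such that, for each fixed $k$,
\begin{align*}
\big|\,\|E\nu_Y-\nu_0\|_\tv-EH_k(\Gamma(Y))\big|&\le\varepsilon_k+o(1),\\
\big|\,\|Eg_G-g_0\|_\tv-EH_k(\Gamma(G))\big|&\le\varepsilon_k+o(1).
\end{align*}

\emph{Step 3: comparing the Gram matrices.} It remains to prove that $EH_k(\Gamma(Y))-EH_k(\Gamma(G))\to0$ for fixed $k$. Both sequences of matrices are tight, so we may replace $H_k$ by a smooth compactly supported function $f$. The vectors $y^j$ are bounded on the support of $y\mapsto f(\Gamma(y))$. Hence the third derivative of this map, as a trilinear form on Euclidean space, is bounded independently of $n$.

Condition on the trees $\gamma^1,\dots,\gamma^k$, using the same ones for $Y$ and $G$. Each $Y^j$ is a sum of independent centered vectors $2^{-|x|}\Sigma^{-1/2}(\xi(x)-m)$. Replace them one at a time by centered Gaussian vectors with the same covariance. The norms of a summand and of its replacement have third moment at most $Cn^{3/2}8^{-|x|}$. Taylor's formula thus gives
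\[
|Ef(\Gamma(Y))-Ef(\Gamma(G))|\le C_f\,E\min\Big\{1,\sum_{j=1}^kn^{3/2}V_8(\gamma^j)\Big\}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}]
It suffices to treat an arbitrary sequence of admissible $(J,m,\mu,t)$. For the complete tree, $nV_4=s$ and $n^{3/2}V_8=s^2n^{-1/2}$. Apply Propositions \ref{prop:local} and \ref{prop:gauss}, together with \eqref{error}.
\end{proof}

For nonnegative diagonal matrices $A,B$, Pinsker's inequality in each coordinate gives
\begin{equation}\label{gausslip}
\|\cN(0,I+A)-\cN(0,I+B)\|_\tv\le\sum_j|A_{jj}-B_{jj}| .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:worst}]
The function $\Phi$ is continuous by \eqref{gausslip}. It is nondecreasing, because for $u\in[0,1]$ an Ornstein--Uhlenbeck kernel maps $\cN(0,I+A)$ to $\cN(0,I+uA)$ and fixes $\cN(0,I)$. Write $\Sigma=\Sigma_0$. Since $\tr A_\mu=\frac1n\mu(\langle\si,\Sigma^{-1}\si\rangle)\le\kappa(J)$, Theorem \ref{th:profile} gives the upper bound.

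For the lower bound, let $|J|$ be the matrix with entries $|J_{ij}|$. The covariance estimate under Dobrushin's condition \cite{Fol} gives $|\Sigma_{ij}|\le\sum_{k\ge1}(|J|^k)_{ij}$ for $i\ne j$. The norm $\|B\|'=\max_i\sum_j2^{|i-j|/b_n}|B_{ij}|$ is submultiplicative, and $\|J\|'\le2\delta\le1/4$. Thus $\|\Sigma-I\|'\le1/3$ and $\|\Sigma^{-1}-I\|'\le1/2$. It follows that
\[
\sum_{i\le l<j}|(\Sigma^{-1})_{ij}|\le Cb_n\quad\text{for every }l.
\]
Also, if $\si^*$ attains $\kappa(J)$, the numbers $\si^*_i(\Sigma^{-1}\si^*)_i$ lie in $[\frac12,\frac32]$ and sum to $n\kappa(J)$.

Fix positive $\alpha_1,\dots,\alpha_k$ with sum one. Cut $[n]$ into intervals $I_1,\dots,I_k$ on which these numbers sum to $\alpha_jn\kappa(J)+O(1)$. Let $v_j$ equal $\si^*$ on $I_j$ and zero elsewhere. Let $\mu$ be the law of $\sum_j\pm v_j$, with independent fair signs. The nonzero eigenvalues of $A_\mu$ are those of the $k\times k$ matrix with entries
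\[
\tfrac1n\langle v_i,\Sigma^{-1}v_j\rangle=\alpha_j\kappa(J)\one_{\{i=j\}}+O(b_n/n).
\]
Along any subsequence with $\kappa(J)s\to s'$, Theorem \ref{th:profile} and \eqref{gausslip} give $\liminf D_n(t)\ge\Psi(s'\operatorname{diag}(\alpha))$. The supremum over $k$ and $\alpha$ is $\Phi(s')$.
\end{proof}

\subsection{Lower bound for discrete time}

The next result, applied with $v=2^{-t}$, gives \eqref{lb} and completes the proof of Theorem \ref{th:discrete}.

\begin{proposition}\label{prop:lower}
For every $v\in(0,1]$ there are $\mu\in\cP_m$ and $\mathcal A\subset\Omega$ such that, for all trees with $V_4(\gamma)\ge v$,
\[
\pi_m(\mathcal A)+\mu_\gamma(\mathcal A^c)\le Ce^{-cnv}.
\]
\end{proposition}

\begin{proof}
Set $c_1=\eta^{5/2}/800$, $p=\lceil9/(c_1^2v)\rceil$ and $k=\lfloor n/p\rfloor$. Since $k\ge cnv-1$, it suffices to prove the bound $Ce^{-ck}$, and we may assume $k\ge1$. Choose disjoint blocks $I_1,\dots,I_k$ of size $p$. Under $\mu$, let the blocks and the remaining sites be independent, with the prescribed means. In block $I_j$ set $\si_i=1$ exactly when $U_j\le(1+m_i)/2$, where $U_j$ is uniform on $[0,1]$. Two spins $i,i'$ of one block with $m_i\le m_{i'}$ then have covariance $(1+m_i)(1-m_{i'})\ge\eta$. Define a seminorm and an event by
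\[
N(y)=\sum_{j=1}^k\Big|\sum_{i\in I_j}y_i\Big|,\qquad\mathcal A=\{\si:N(\si-m)\ge c_1kp\sqrt v\}.
\]

Let $\nu$ be as in Lemma \ref{lem:subg}, with mean $q$. Apply that lemma to the $2^k$ vectors $\theta$ that equal $\pm p^{-1/2}$ on each block and vanish elsewhere. Since $c_1\sqrt{pv}\ge3$, we obtain
\begin{equation}\label{test}
\nu\big(N(\si-q)\ge c_1kp\sqrt v\big)\le2^ke^{k}e^{-c_1k\sqrt{pv}}\le e^{-k}.
\end{equation}
In particular $\pi_m(\mathcal A)\le e^{-k}$.

The variables $M_j=\sum_{i\in I_j}(q^\xi_i-m_i)$ are independent. Each is a sum over the leaves of independent centered terms bounded by $2p\,2^{-|x|}$. Thus $\bbE M_j^2\ge\eta p^2V_4(\gamma)$ and $\bbE M_j^4\le48p^4V_4(\gamma)^2$. The Paley--Zygmund inequality gives
\[
\bbP\big(|M_j|\ge\tfrac12p\sqrt{\eta v}\big)\ge\eta^2/100 .
\]
By Hoeffding's inequality, with probability at least $1-e^{-ck}$ this event occurs for at least $\eta^2k/200$ blocks. In that case $N(q^\xi-m)\ge2c_1kp\sqrt v$, and \eqref{test} with the triangle inequality yields $\mu^\xi(\mathcal A^c)\le e^{-k}$. Hence $\mu_\gamma(\mathcal A^c)\le e^{-ck}+e^{-k}$.
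\end{proof}

\section{Continuous time}\label{sec:ct}

\subsection{Graphical construction and the martingale $W_t$}

Let $(\cT_t)_{t\ge0}$ be the tree that starts from a single vertex and in which every leaf splits in two at rate one. Its law is denoted by $\bP$. Conditioning on the first split shows that $\nu_t=\bE[\mu_{\cT_t}]$ satisfies
\[
\nu_t=e^{-t}\mu+\int_0^te^{-(t-u)}\,\nu_u\circ\nu_u\,du .
\]
This is the integral form of the polynomial equation \eqref{cteq}. By uniqueness we obtain Wild's representation \cite{Wild}
\begin{equation}\label{wild}
S_t(\mu)=\bE[\mu_{\cT_t}].
\end{equation}
The same conditioning gives
\begin{equation}\label{many}
\bE[V_\lambda(\cT_t)]=e^{-(1-2/\lambda)t},\qquad\lambda\ge2 .
\end{equation}

We use two facts from \cite[Section 3.2]{CLL}, both of which concern only the tree. First, $W_t=e^{t/2}V_4(\cT_t)$ is a uniformly integrable martingale. It converges almost surely and in $L^1$ to a positive limit $W$ of mean one. Second, there is a universal $c>0$ such that
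\begin{equation}\label{tail}
\bP(W_t\le\varepsilon)\le2e^{-c/\varepsilon},\qquad t>0,\ \varepsilon\in(0,1).
\end{equation}

\subsection{Upper bound for continuous time}

By \eqref{wild}, \eqref{many} and Proposition \ref{prop:local},
\begin{equation}\label{localct}
\big\|S_t(\mu)-\bE\bbE[\pi_{q^\xi}]\big\|_\tv\le C\sqrt n\,\log(2n)\,e^{-t/3}=Cr^{2/3}n^{-1/6}\log(2n).
\end{equation}
By Lemma \ref{lem:mixture} and \eqref{many}, $\|\bE\bbE[\pi_{q^\xi}]-\pi_m\|_\tv\le Cr$. These two bounds give \eqref{ubct} for $r\le1$, and the case $r>1$ is trivial.

\subsection{Profile for arbitrary initial states}

\begin{proof}[Proof of Theorem \ref{th:profilect}]
Take any admissible sequence $(J,m,\mu,t)$. Since $r\le r_0$, we have $t\to\infty$. We check the hypotheses of Proposition \ref{prop:gauss} for $\gamma=\cT_t$. First, $n\bE[V_4(\cT_t)]=r$ is bounded. For $V_8$ we use a fractional moment. With $\lambda=8^{5/6}=2^{5/2}$, subadditivity gives $V_8^{5/6}\le V_\lambda$. Hence
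\[
\bE\big[(n^{3/2}V_8(\cT_t))^{5/6}\big]\le n^{5/4}e^{-(1-2^{-3/2})t}=r^{5/4}e^{-(3/8-2^{-3/2})t}\longrightarrow0 .
\]
Proposition \ref{prop:gauss} and \eqref{localct} now give the asserted formula with $W_t$ in place of $W$. Diagonalizing $A_\mu$ and using \eqref{gausslip}, the cost of replacing $W_t$ by $W$ is at most $r\tr(A_\mu)\,\bE|W_t-W|$, which tends to zero.
\end{proof}

\subsection{Lower bound for continuous time}

We may assume $r>1$. Apply Proposition \ref{prop:lower} with $v=e^{-t/2}r^{-1/2}$, so that $nv=\sqrt r$. The measure $\mu$ and the event $\mathcal A$ do not depend on the tree. Thus \eqref{wild} and \eqref{tail} give
\[
1-d_n(t)\le\pi_m(\mathcal A)+S_t(\mu)(\mathcal A^c)\le Ce^{-c\sqrt r}+\bP(W_t<r^{-1/2})\le C'e^{-c'\sqrt r}.
\]
This proves \eqref{lbct} and completes the proof of Theorem \ref{th:continuous}.

\appendix

\section{Polymer computations}

The two lemmas below are standard tools in cluster expansions \cite{GK,KP}. We include proofs of the forms we use. Recall that $\ell=11/10$.

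Let $\zeta=(\zeta(Y))_{\emptyset\ne Y\subset[n]}$ take values in a finite dimensional commutative complex Banach algebra with $\|1\|=1$. For $\Lambda\subset[n]$ set
\[
[\zeta]=\max_i\sum_{Y\ni i}\ell^{|Y|}\|\zeta(Y)\|,\qquad\cZ_\Lambda(\zeta)=\sum_{\mathcal Y}\prod_{Y\in\mathcal Y}\zeta(Y),
\]
where $\mathcal Y$ runs over the families of pairwise disjoint nonempty subsets of $\Lambda$.

\begin{lemma}\label{lem:polymer}
For $i\in\Lambda$ there is a map $F_{\Lambda,i}$ on $\{[\zeta]\le1/22\}$ with $F_{\Lambda,i}(0)=0$ such that
\[
\cZ_\Lambda(\zeta)=\cZ_{\Lambda\setminus i}(\zeta)\exp F_{\Lambda,i}(\zeta),\qquad\|F_{\Lambda,i}(\zeta)-F_{\Lambda,i}(\zeta')\|\le3[\zeta-\zeta'].
\]
It is real when the weights are real numbers or real functions.
\end{lemma}

\begin{proof}
Suppose $[\zeta]\le1/11$. We show by induction on $|\Lambda|$ that $\cZ_\Lambda$ is invertible and $\|\cZ_\Lambda\cZ_{\Lambda\setminus i}^{-1}-1\|\le1/11$. By the induction hypothesis, the inverse of each such ratio for a smaller set has norm at most $(1-1/11)^{-1}=\ell$. Separating the member of $\mathcal Y$ that contains $i$ and telescoping,
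\[
\|\cZ_\Lambda\cZ_{\Lambda\setminus i}^{-1}-1\|=\Big\|\sum_{i\in Y\subset\Lambda}\zeta(Y)\,\cZ_{\Lambda\setminus Y}\cZ_{\Lambda\setminus i}^{-1}\Big\|\le\sum_{Y\ni i}\ell^{|Y|-1}\|\zeta(Y)\|\le\frac1{11}.
\]
This closes the induction. Define $F_{\Lambda,i}=\log(\cZ_\Lambda\cZ_{\Lambda\setminus i}^{-1})$ by the power series. It is holomorphic on $\{[\zeta]<1/11\}$, with norm at most $1/10$. Cauchy's estimate bounds its derivative by $22/10$ on the ball of radius $1/22$.
\end{proof}

Next, consider a finite set of \emph{bonds}. Each bond $e$ has a nonempty support $\bar e\subset[n]$ and a weight $b(e)\ge0$, and different bonds may have the same support. A nonempty set of bonds is \emph{connected} if the intersection graph of its supports is connected. Its weight is the product of the weights of its bonds.

\begin{lemma}\label{lem:connected}
Suppose that $\sum_{e:\,\bar e\ni i}\ell^{|\bar e|}b(e)\le\alpha\le1/11$ for every $i$. Then the connected sets of bonds that cover a given site have total weight at most $2\alpha$.
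\end{lemma}

\begin{proof}
Let $N_k(i)$ be one plus the total weight of the connected sets of at most $k$ bonds that cover $i$. We show by induction that $N_k(i)\le e^\alpha\le\ell$, starting from $N_0(i)=1$.

From a connected set of at most $k+1$ bonds covering $i$, remove the bonds that contain $i$. Each component of the remainder covers a site $j$ of some removed bond $e$. Assign it to one such pair $(e,j)$. The components have disjoint supports, so no pair is used twice. Hence
\[
N_{k+1}(i)\le\prod_{e:\,\bar e\ni i}\Big(1+b(e)\prod_{j\in\bar e}N_k(j)\Big)\le e^\alpha .
\]
Finally, $e^\alpha-1\le2\alpha$.
\end{proof}

\section{Proof of Proposition \ref{prop:collision}}\label{app:proof}

All constants in this appendix are universal. We first write the kernel \eqref{kernel}, including its normalization, as a product of local factors. Let $d_i=\one_{\{i\in D\}}$ and $d_X=\prod_{i\in X}d_i$, and set $M=2800\,\ell$.

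\begin{lemma}\label{lem:kernel}
There is $C_1$ such that, if $\|J\|\le1/C_1$, there are functions $f_X$ of $\tau_X$, indexed by the nonempty $X\subset[n]$, with
\begin{gather*}
\frac1{Z(D)}\exp\Big(2\sum_{\{i,j\}\subset D}J_{ij}\tau_i\tau_j\Big)=\prod_X\big(1+d_Xf_X(\tau_X)\big)\quad\text{for all }D,\tau,\\
\max_i\sum_{X\ni i}M^{|X|}\|f_X\|_\infty\le C_1\|J\|.
\end{gather*}
\end{lemma}

\begin{proof}
Give the algebra of functions of $d\in\{0,1\}^n$ the norm $\|\sum_Xc_Xd_X\|=\sum_X|c_X|M^{|X|}$, which is submultiplicative because $M\ge1$. The function $Z$ is the average over uniform $\tau$ of
\[
\prod_{\{i,j\}}\big(1+d_id_j(e^{2J_{ij}\tau_i\tau_j}-1)\big).
\]
Expand the product and group the edges into connected components. This gives $Z=\cZ_{[n]}(\zeta)$ with $\zeta(Y)=c(Y)d_Y$. Here $c(Y)$ is real, vanishes for singletons, and is bounded in absolute value by the sum of $\prod_{\{i,j\}\in G}(e^{2|J_{ij}|}-1)$ over the connected graphs $G$ on $Y$. Apply Lemma \ref{lem:connected} to the edges, with weights $(M\ell)^2(e^{2|J_{ij}|}-1)$. For small $\|J\|$ we get $[\zeta]\le C\|J\|$.

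Write $\log Z=\sum_X\phi(X)d_X$, where $\phi(\emptyset)=0$. By Lemma \ref{lem:polymer}, the function $\log Z-F_{[n],i}(\zeta)=\log\cZ_{[n]\setminus i}(\zeta)$ does not depend on $d_i$. Therefore
\[
\sum_{X\ni i}|\phi(X)|M^{|X|}\le\|F_{[n],i}(\zeta)\|\le3C\|J\| .
\]
Now set $1+f_X=\exp(2J_{ij}\tau_i\tau_j-\phi(X))$ if $X=\{i,j\}$ is a pair, and $1+f_X=e^{-\phi(X)}$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collision}]
Give $\mathbb A$ the submultiplicative norm
\[
\Big\|\sum_Sc_Sz_S\Big\|=\sum_S|c_S|\prod_{j\in S}\frac{\ell}{w_j}.
\]
Write $\bar q=(q+q')/2$ and $\cC=\cC(q,a;q',a')$. By \eqref{gen},
\begin{equation}\label{Gexp}
\exp\Big(\sum_S\cC(S)z_S\Big)=\sum_{\si,\si',\tau}\sP[q,a](\si)\,\sP[q',a'](\si')\,Q(\tau\,|\,\si,\si')\prod_j\big(1+z_j(\tau_j-\bar q_j)\big).
\end{equation}

\emph{Step 1: polymer representation.} Expand the two parents by \eqref{coord}, and expand the product in Lemma \ref{lem:kernel}. The terms are indexed by triples $(\cF,\cF',\cX)$. Here $\cF$ and $\cF'$ are each a family of disjoint sets, and $\cX$ is an arbitrary family of nonempty sets. Regard the members of the three families as bonds of three types.

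At a site $j$ not covered by $\cX$, the sum over $(\si_j,\si'_j,\tau_j)$ can be computed exactly. The sum over $\tau_j$ gives $1+z_j(\frac12(\si_j+\si_j')-\bar q_j)$. The sum over $\si_j,\si'_j$ then gives
\begin{equation}\label{free}
1,\qquad z_j/2,\qquad\text{or}\qquad0,
\end{equation}
according as $j$ is covered by none, one or both of $\cF,\cF'$.

For each triple, the sum over the spins factorizes over the connected components of its bonds, and uncovered sites contribute $1$. The disjointness constraints involve only bonds of the same component. Thus \eqref{Gexp} equals $\cZ_{[n]}(\zeta)$, where $\zeta(Y)\in\mathbb A$ is the total contribution of the connected triples with support $Y$. It involves only the variables $z_j$ with $j\in Y$. By \eqref{free}, the connected triples with $\cX=\emptyset$ contribute
\[
\zeta_0(Y)=2^{-|Y|}\big(a(Y)+a'(Y)\big)z_Y,
\]
understood as zero for singletons. Since $\ell^2<2$, we have $[\zeta_0]\le4\rho$.

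\emph{Step 2: the interacting triples.} Consider a site $j$ covered by $\cX$ and by $k\in\{0,1,2\}$ of the families $\cF,\cF'$. Because of the factor $d_j$, only the two pairs with $\si_j\ne\si_j'$ contribute. On $\widetilde\cU_w$ we have
\[
|\beta_{q_j}(1)|\le\tfrac{11}2,\qquad|\beta_{q_j}(-1)|\le\tfrac92w_j,\qquad\|1+z_j(\tau_j-\bar q_j)\|\le14/w_j,
\]
and the first two bounds also hold for $q'$. Summed over the two pairs, the absolute value of the product of the parents' factors at $j$ is at most $50w_j$ if $k=0$, and at most $5$ if $k\ge1$. The factor $\beta_{(\si_j+\si'_j)/2}(\tau_j)$ sums to one over $\tau_j$. So, once each $|f_X|$ is bounded by its supremum, the site contributes at most $700\,w_j^{-k}$.

We use \eqref{free} at the other sites. Since $700\,\ell\le2800\,(\ell^2/2)^k$ for $k\le2$, the norm of the contribution of a connected triple with support $Y$, multiplied by $\ell^{|Y|}$, is at most the product of the bond weights
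\[
|a(S)|\prod_{j\in S}\frac{\ell^2}{2w_j}\quad(S\in\cF),\qquad|a'(S)|\prod_{j\in S}\frac{\ell^2}{2w_j}\quad(S\in\cF'),\qquad2800^{|X|}\|f_X\|_\infty\quad(X\in\cX).
\]

If $J=0$ then $\zeta=\zeta_0$. Otherwise, multiply the weights of the third type by $\lambda=\rho/(C_1\|J\|)$, which is at least one for small $\|J\|$. Since $\ell^3<2$, the hypothesis of Lemma \ref{lem:connected} then holds with $\alpha=2\rho+2\rho+\rho\le1/11$. Every triple with $\cX\ne\emptyset$ has gained a factor of at least $\lambda$. Hence
\[
[\zeta-\zeta_0]\le10\rho/\lambda=10C_1\|J\| .
\]
As $4\rho<1/22$, both $\zeta$ and $\zeta_0$ lie in the domain of Lemma \ref{lem:polymer} when $\|J\|$ is small.

\emph{Step 3: extracting the cumulants.} Fix $i$. By Lemma \ref{lem:polymer},
\[
\exp\Big(\sum_S\cC(S)z_S-F_{[n],i}(\zeta)\Big)=\cZ_{[n]\setminus i}(\zeta),
\]
and the right side does not involve $z_i$. If $x,y\in\mathbb A$ do not involve $z_i$, then $e^{x+z_iy}=e^x(1+z_iy)$, which is free of $z_i$ only when $y=0$. Therefore $\sum_{S\ni i}\cC(S)z_S$ is the sum of the monomials of $F_{[n],i}(\zeta)$ that contain $z_i$. The same argument applies to $\cZ_{[n]}(\zeta_0)=\exp(\sum_S\zeta_0(S))$. Subtracting,
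\[
\sum_{S\ni i}|\cR(S)|\prod_{j\in S}\frac\ell{w_j}\le\|F_{[n],i}(\zeta)-F_{[n],i}(\zeta_0)\|\le30\,C_1\|J\| .
\]
Taking the maximum over $i$ proves the proposition.
\end{proof}

\end{document}
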